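\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\Af}{{}_{\mathfrak{A}}\mathfrak{f}}
\newcommand{\tB}{\widetilde{\mathfrak{B}}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\tL}{\widetilde{L}}

\title[Two-parameter canonical bases by orthogonal projection]
{Two-parameter quantum algebras, mixed perverse sheaves and orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Fan and Li which realizes the negative part of a two-parameter quantum algebra, with its canonical basis, by mixed perverse sheaves. The one-parameter case is not assumed. The algebra is embedded in the Grothendieck group by a count of cells. Surjectivity and the canonical basis are then obtained together by an orthogonal projection. The Fourier--Deligne transformation, hyperbolic localization, quantum Serre relations and crystal bases are not used.
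\end{abstract}

\maketitle

\section{Introduction}

Lusztig \cite{L91,L93} showed that half of a quantum algebra is a Grothendieck group of semisimple complexes on the representation spaces of a quiver, and that the simple perverse sheaves give its canonical basis. Fan and Li \cite{FL} found that a second parameter appears when Tate twists are retained. Their main theorem \cite[Theorem 7, Section 5.3]{FL} concerns an arbitrary quiver without loops. It states that the integral form $\Af$ of their two-parameter algebra is isomorphic, as a twisted bialgebra, to the resulting Grothendieck group $\fK$, and that the canonical basis corresponds to the simple perverse sheaves of weight zero.

The central difficulty is to show that each simple perverse sheaf is an integral combination of monomials. Fan and Li take this from \cite[12.6.2]{L93}. Lusztig's argument, also presented in \cite{S}, turns a given vertex into a sink or a source by the Fourier--Deligne transformation, checks that this transformation is compatible with induction, and studies induction along a stratification by rank. The proof in \cite{FL} also draws on hyperbolic localization, on the adjunction of induction and restriction for an equivariant pairing, and on the theory of the one-parameter canonical basis in \cite[Chapter 14]{L93}.

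Two other approaches are available. One passes through quiver Hecke algebras. It requires the analysis of their simple modules in \cite{KL} and their identification with Ext algebras in \cite{VV,Ro}. The other first constructs Kashiwara's crystal and global bases \cite{K} and then compares them with sheaves \cite{GL}. Han \cite{H} has recently replaced the grand loop in the construction of crystal bases by an induction based on double strings. The passage to global bases and to sheaves has to be added to his argument.

In this paper we prove the theorem of Fan and Li directly, in two steps. First, a count of cells in a Steinberg variety shows that $\ff$ embeds isometrically in $\fK\otimes\mathbb Q(v,t)$, where the simple sheaves are almost orthonormal. Second, let $P$ be a simple sheaf already known to lie in $\ff$, but not in $\theta_i\ff$. Project $P$ orthogonally away from $\theta_i\ff$ and multiply by $\theta_i^{(n)}$. Up to a power of $t$, the result has norm $1+O(v)$, so its leading term is a single simple sheaf $P'$. Bar invariance then forces $\theta_i^{(n)}P$ to be a power of $t$ times $P'$, modulo $\theta_i^{n+1}\ff$. Thus $P'$ lies in $\ff$ too.

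The second step (Proposition \ref{key}) is linear algebra. It replaces all the geometry at a sink, and it produces the recursion that defines the canonical basis. The orientation is never changed, no equivariant cohomology is needed, and the restriction functor enters only because the theorem mentions the coproduct. We quote no result about quantum algebras or about Lusztig's sheaves. The deep inputs are the decomposition theorem and its companion in \cite{BBD}, the relative hard Lefschetz theorem. The latter is our source of bar invariance.

Most of the individual ingredients are known. The Ext computation follows \cite[8.6]{CG}; see \cite{Re,VV} for related formulas. Antor \cite{A1} combines such a count with Lusztig's theorem to compute the bilinear form in finite type, and computes canonical bases by orthogonalization. We use the count in the opposite direction. The use of a Steinberg variety to control Frobenius appears in \cite{Ri,A2}. The computations of induction and restriction are those of \cite[9.2]{L93}, with a splitting argument borrowed from the theory of cellular motives \cite{Kar}. Lemmas \ref{lead} and \ref{rankone} are standard; compare \cite[Section 3]{K}, \cite[14.2, 16.2]{L93} and \cite[Section 3]{H}. The filtration by the subspaces $\theta_i^n\ff$ is used in \cite{K} and \cite[14.3]{L93}, and Han also closes an induction by the integrality of norms. Our contribution is the observation that these elementary facts, applied inside the image of $\ff$, already prove surjectivity. We have not found this argument in the literature.

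The paper is arranged as follows. Section 2 contains all the geometry. In Section 3 we define $\ff$ and embed it. There we also correct a sign in the normalization of the form in \cite{FL}, which affects neither $\ff$ nor its coproduct. In Section 4 we carry out the projection argument and deduce the theorem.

\setcounter{tocdepth}{1}
\tableofcontents

\section{The algebra $\fK$}

\subsection{Review of mixed perverse sheaves}\label{review}

Varieties are defined over $\mathbb F_q$, and the word \emph{geometric} refers to base change to $\overline{\mathbb F}_q$. Let $\mathcal D(X)$ be the bounded derived category of mixed $\overline{\mathbb Q}_\ell$-complexes on $X$, and let $\one$ be the constant sheaf. Fix a square root of $q$ and put
\[
vK=K[1](\tfrac12),\qquad tK=K(\tfrac12).
\]
Thus $v$ preserves weights and $t$ lowers them by one. Let $\Hom^m(K,L)$ be the space of geometric morphisms $K\to v^mL$, with its action of the Frobenius $\mathrm{Fr}$. We use the six operations and the following facts.

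\begin{itemize}
\item[(a)] Let $\pi:Y\to X$ be projective, with $Y$ smooth and irreducible of dimension $d$. Then $v^d\pi_!\one$ is self-dual, pure of weight $0$, and the direct sum of its shifted perverse cohomology sheaves. Geometrically it is a direct sum of shifts of simple perverse sheaves, in which $P[m]$ and $P[-m]$ have the same multiplicity (\cite[5.3.8, 5.4.5, 5.4.10]{BBD}, \cite{D}).

\item[(b)] For geometrically simple perverse sheaves $P,P'$, we have $\Hom^m(P,P')=0$ if $m<0$. The dimension of $\Hom^0(P,P')$ is $1$ if they are geometrically isomorphic and $0$ otherwise.

\item[(c)] Idempotents split in $\mathcal D(X)$ \cite{LC}, and by \cite[5.1.2]{BBD} there is an exact sequence
\[
0\to\Hom^0(K,L[-1])_{\mathrm{Fr}}\to\Hom_{\mathcal D(X)}(K,L)\to\Hom^0(K,L)^{\mathrm{Fr}}\to0.
\]

\item[(d)] Suppose that $Z$ is paved by affine spaces over $\mathbb F_q$. Then $H^*_c(Z)$ vanishes in odd degrees. The classes of the closures of the $c$-dimensional cells form a basis of the dual of $H_c^{2c}(Z)(c)$, and they are fixed by $\mathrm{Fr}$.
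\end{itemize}

\subsection{The quiver $\Omega$}

Fix a finite quiver $\Omega$ with vertex set $I$ and no loops. Let $a_{ij}$ be the number of arrows $i\to j$. This is the same datum as a matrix $(\delta_{ij}-a_{ij})$ of symmetric type in \cite{FL}. Define bilinear forms on $\mathbb Z^I$ by
\[
\langle i,j\rangle=\delta_{ij}-a_{ij},\qquad [i,j]=\delta_{ij}+a_{ij},\qquad i\cdot j=\langle i,j\rangle+\langle j,i\rangle.
\]
Put $\fA=\mathbb Z[v^{\pm1},t^{\pm1}]$ and $R=\mathbb Q(v,t)$. The bar involution of $R$ inverts $v$ and fixes $t$. Put $[n]_v=(v^n-v^{-n})/(v-v^{-1})$ and $[n]_v^!=[1]_v\cdots[n]_v$. For $\nu\in\mathbb N^I$ put
\[
g_\nu=\prod_{i\in I}\prod_{s=1}^{\nu_i}(1-v^{2s})^{-1}.
\]

A word $\bi=(i_1,\dots,i_n)$ in $I$ has degree $|\bi|=\sum_k i_k\in\mathbb N^I$. We set $d(\bi)=\sum_{k<l}[i_k,i_l]$. For words $\bi,\bj$, let $\mathfrak S(\bi,\bj)$ be the set of bijections $w$ between their positions such that $j_{w(k)}=i_k$ for all $k$, and put
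\[
\Psi(\bi,\bj)=\sum_{w\in\mathfrak S(\bi,\bj)}v^{-e(w)},\qquad e(w)=\sum_{k<l,\ w(k)>w(l)}i_k\cdot i_l.
\]
Given a set $S$ of positions of $\bi$, we write $\bi''$ for the subword on $S$ and $\bi'$ for the complementary subword, and put
\[
e(S)=\sum_{k<l,\ k\in S,\ l\notin S}i_k\cdot i_l.
\]

\subsection{The category $\mathfrak Q_V$}

Let $V$ be an $I$-graded vector space of dimension $\nu$. Let $E_V=\bigoplus_{i\to j}\Hom(V_i,V_j)$, with one summand for each arrow, and let $G_V=\prod_iGL(V_i)$. For a word $\bi$ of degree $\nu$, let $\mathcal F_\bi$ be the variety of graded flags $V=V^0\supset\dots\supset V^n=0$ with $V^{k-1}/V^k$ of dimension $i_k$. Let $\tF_\bi$ be the variety of pairs $(x,f)\in E_V\times\mathcal F_\bi$ such that $f$ is $x$-stable.

In a basis adapted to $f$, stability means that $x$ sends the $k$-th vector into the span of the later ones. So $\tF_\bi$ is a vector bundle of rank $\sum_{k<l}a_{i_ki_l}$ over $\mathcal F_\bi$, and its dimension is $d(\bi)$. The projection $\pi_\bi:\tF_\bi\to E_V$ is projective. Put
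\[
\tL_\bi=\pi_{\bi!}\one,\qquad L_\bi=v^{d(\bi)}\tL_\bi.
\]
The complex $\mathfrak L_\bi$ of \cite{FL} is $t^{d(\bi)}L_\bi$.

\begin{lem}\label{cells}
For words $\bi,\bj$ of degree $\nu$ and length $n$, Frobenius acts trivially on every $\Hom^m(L_\bi,L_\bj)$, and
\[
g_\nu\sum_m\dim\Hom^m(L_\bi,L_\bj)\,v^m=(1-v^2)^{-n}\,\Psi(\bi,\bj).
\]
\end{lem}

\begin{proof}
Let $Z=\tF_\bi\times_{E_V}\tF_\bj$ and $D=d(\bi)+d(\bj)$. Since $L_\bj$ is self-dual, Verdier duality and base change identify $\Hom^m(L_\bi,L_\bj)$ with the dual of
\[
H^{-m}_c(E_V,L_\bi\otimes L_\bj)(-\tfrac m2)=H_c^{D-m}(Z)(\tfrac{D-m}2).
\]

Two flags $f\in\mathcal F_\bi$ and $f'\in\mathcal F_\bj$ have a common adapted basis. Their relative position is the $w\in\mathfrak S(\bi,\bj)$ such that the $k$-th vector for $f$ is the $w(k)$-th vector for $f'$. Partition the triples $(x,f,f')\in Z$ according to $w$ and to the Schubert cell $C\subset\mathcal F_\bj$ containing $f'$.

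Write $\sum^-$ for a sum over the pairs $k<l$ inverted by $w$, and $\sum^+$ for a sum over the other pairs $k<l$. For fixed $f'$, the flags $f$ form a Schubert cell of dimension $\sum^-\delta_{i_ki_l}$. For fixed $f$ and $f'$, the elements $x$ form a vector space of dimension $\sum^+a_{i_ki_l}$. Both fibrations are trivialized by the unipotent subgroups of $G_V$ that act simply transitively on these Schubert cells. Hence $Z$ is paved by affine spaces, of dimensions
\[
\textstyle c=\dim C+\sum^-\delta_{i_ki_l}+\sum^+a_{i_ki_l}.
\]
By \ref{review}(d), Frobenius acts trivially and each cell contributes $v^{D-2c}$.

Now $d(\bj)=\sum^+[i_k,i_l]+\sum^-[i_l,i_k]$ and $\dim\mathcal F_\bj=\sum_{k<l}\delta_{i_ki_l}$. Therefore
\[
D-2c=2\operatorname{codim}C-e(w).
\]
Finally, $\mathcal F_\bj$ is the product of the complete flag varieties of the $V_i$, so $\sum_Cv^{2\operatorname{codim}C}=g_\nu^{-1}(1-v^2)^{-n}$.
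\end{proof}

\begin{lem}\label{decomp}
There is a finite set $\tB_\nu$ of perverse sheaves of weight $0$ on $E_V$, geometrically simple and pairwise geometrically non-isomorphic, with the following properties. Each $L_\bi$ of degree $\nu$ is a direct sum of objects $v^mP$ with $P\in\tB_\nu$. The objects $v^mP$ and $v^{-m}P$ have equal multiplicities in it. Each $P\in\tB_\nu$ occurs in some $L_\bi$.
\end{lem}

\begin{proof}
Apply \ref{review}(c) to $K=v^aL_\bi$ and $L=v^bL_\bj$. By Lemma \ref{cells}, Frobenius is trivial on $\Hom^0(K,L)$. On $\Hom^0(K,L[-1])=\Hom^{-1}(K,L)(\frac12)$ it is the scalar $q^{-1/2}\ne1$, so there are no coinvariants. Thus base change is fully faithful on these objects and on their direct summands. The geometric decompositions in \ref{review}(a), and the isomorphisms between their summands, therefore descend to $\mathbb F_q$. Summands of a pure complex are pure of the same weight.
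\end{proof}

Let $\mathfrak Q_V$ be the category of finite direct sums of objects $v^at^bP$ with $P\in\tB_\nu$. This is the category $\mathfrak Q^m_V$ of \cite{FL}. Indeed, the definition there also allows partial flags, with steps supported on sets of pairwise non-adjacent vertices. Refining such flags to complete ones gives a tower of projective bundles, so the corresponding complexes are direct summands of the $\tL_\bi$ and give nothing new.

The objects $v^at^bP$ are pairwise non-isomorphic and have only scalar endomorphisms. By the Krull--Schmidt theorem, the split Grothendieck group $\fK_\nu$ of $\mathfrak Q_V$ is a free $\fA$-module on $\tB_\nu$, the set of simple perverse sheaves of weight $0$ in $\mathfrak Q_V$. Put
\[
\fK=\bigoplus_\nu\fK_\nu,\qquad\tB=\bigsqcup_\nu\tB_\nu,\qquad\fK_R=R\otimes_\fA\fK.
\]
Define a bar involution on $\fK_R$ by conjugating the coefficients in the basis $\tB$. Lemma \ref{decomp} gives
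\begin{equation}\label{bar}
\overline{L_\bi}=L_\bi.
\end{equation}

For $\nu=ni$ the space $E_V$ is a point, and $\tB_{ni}$ consists of the constant sheaf $\mathfrak L_{ni}$. The cohomology of the flag variety gives
\begin{equation}\label{div}
L_{(i,\dots,i)}=[n]_v^!\,\mathfrak L_{ni}.
\end{equation}

\subsection{Bilinear form}

For $P,P'\in\tB_\nu$ put
\[
(P,P')=g_\nu\sum_m\dim\Hom^m(P,P')\,v^m.
\]
The sum is finite by Lemma \ref{cells}. Extend this $R$-bilinearly to $\fK_R$, with distinct degrees orthogonal. By \ref{review}(b),
\begin{equation}\label{almost}
(P,P')\in\delta_{PP'}+v\mathbb N[[v]].
\end{equation}
The series $\sum_m\dim\Hom^m(K,L)v^m$ is multiplied by $v$ when $K$ is replaced by $vK$, and by $v^{-1}$ when $L$ is replaced by $vL$. In view of \eqref{bar}, Lemma \ref{cells} therefore says that
\begin{equation}\label{geoform}
(L_\bi,L_\bj)=(1-v^2)^{-n}\,\Psi(\bi,\bj).
\end{equation}

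Regard $R$ as a subfield of $\mathbb Q(t)((v))$. Expand the coefficients of a nonzero $x\in\fK_R$ in powers of $v$, and keep only the lowest power that occurs in any of them. This gives the \emph{leading term}
\[
\lt(x)=v^m\sum_Pc_PP\ne0,\qquad c_P\in\mathbb Q(t).
\]

\begin{lem}\label{lead}
Let $x\in\fK_R$ be nonzero, with $\lt(x)$ as above.
\begin{itemize}
\item[(a)] $(x,x)\neq0$.
\item[(b)] If $(x,P)=0$ for all $P$ in a subset of $\tB$, then deleting from $x$ the terms in this subset does not change $\lt(x)$.
\item[(c)] If $(x,x)=1+O(v)$ and all $c_P$ lie in $\mathbb Z[t^{\pm1}]$, then $\lt(x)=\pm P$ for some $P\in\tB$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{almost},
\[
(x,P)=c_Pv^m+O(v^{m+1}),\qquad (x,x)=v^{2m}\sum_Pc_P^2+O(v^{2m+1}).
\]
The first equality gives (b). The second gives (a), since a sum of nonzero squares in $\mathbb Q(t)$ is nonzero. In (c) we get $m=0$ and $\sum c_P^2=1$. The highest and the lowest powers of $t$ cannot cancel in this sum. So the $c_P$ are integers, one of them is $\pm1$, and the others vanish.
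\end{proof}

\subsection{Induction functor}

Let $W\subset V$ be a graded subspace of dimension $\omega$, and let $T=V/W$ have dimension $\tau$. Let $E''$ be the variety of pairs $(x,W')$, where $x\in E_V$ and $W'$ is an $x$-stable graded subspace of dimension $\omega$. Let $E'$ classify such pairs together with graded isomorphisms $V/W'\simeq T$ and $W'\simeq W$. There are natural maps
\[
E_T\times E_W\xleftarrow{\ p_1\ }E'\xrightarrow{\ p_2\ }E''\xrightarrow{\ p_3\ }E_V.
\]
The map $p_2$ is a principal $G_T\times G_W$-bundle. Let $p_{2\flat}$ be descent along it, which inverts $p_2^*$ on direct sums of shifted perverse sheaves. The fiber dimensions of $p_1$ and $p_2$ differ by $[\tau,\omega]$, so the product of \cite{FL} is
\[
KL=\mathfrak{Ind}(K\boxtimes L)=(vt)^{[\tau,\omega]}\,p_{3!}\,p_{2\flat}\,p_1^*(K\boxtimes L).
\]
It is convenient to put $K*L=t^{-[\tau,\omega]}KL$.

\begin{lem}\label{ind}
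We have $L_\bi*L_\bj=L_{\bi\bj}$. For $P,P'\in\tB$, the product $P*P'$ is an $\mathbb N[v^{\pm1}]$-linear combination of elements of $\tB$.
\end{lem}

\begin{proof}
Let $\rho:\tF_{\bi\bj}\to E''$ retain $x$ and the member of the flag of dimension $\omega$. The base change of $\rho$ along $p_2$ is the base change of $\pi_\bi\times\pi_\bj$ along $p_1$. Hence $p_{2\flat}p_1^*(\tL_\bi\boxtimes\tL_\bj)=\rho_!\one$. The first claim follows, since $p_3\rho=\pi_{\bi\bj}$ and $d(\bi\bj)=d(\bi)+d(\bj)+[\tau,\omega]$. By additivity, $P*P'$ is a direct summand of some $v^mL_{\bi\bj}$.
\end{proof}

\subsection{Restriction functor}

Let $\iota:F\to E_V$ be the inclusion of the subspace of those $x$ that preserve $W$, and let $\kappa:F\to E_T\times E_W$ be the natural map. In our notation, the restriction functor of \cite{FL} is
\[
\mathfrak{Res}^V_{T,W}=v^{-\langle\tau,\omega\rangle}\,t^{-[\tau,\omega]}\,\kappa_!\,\iota^*.
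\]

\begin{lem}\label{res}
We have
\[
\mathfrak{Res}^V_{T,W}L_\bi\simeq\bigoplus_{S:\ |\bi''|=\omega}v^{-e(S)}\,t^{-[\tau,\omega]}\,L_{\bi'}\boxtimes L_{\bi''}.
\]
\end{lem}

\begin{proof}
Let $Y=\pi_\bi^{-1}(F)$, with its map $\rho$ to $E_T\times E_W$, so that $\kappa_!\iota^*\tL_\bi=\rho_!\one_Y$. Let $Y_S\subset Y$ be the locus where $V^{k-1}\cap W\ne V^k\cap W$ exactly for $k\in S$. Passing to $T$ and $W$ defines a map
\[
p_S:Y_S\to X_S=\tF_{\bi'}\times\tF_{\bi''}.
\]
To recover a point of $Y_S$ from its image, one first lifts the flag and then chooses the off-diagonal block of $x$. In an adapted basis one sees that these are two affine-space bundles, whose ranks are the two sums in
\[
c=\sum_{k<l,\ k\in S,\ l\notin S}\delta_{i_ki_l}+\sum_{k<l,\ k\notin S,\ l\in S}a_{i_ki_l}.
\]
The trace map thus gives $p_{S!}\one\simeq v^{-2c}\one$, and so $\rho_!\one_{Y_S}\simeq v^{-2c}\tL_{\bi'}\boxtimes\tL_{\bi''}$.

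Next, $\rho_!\one_Y$ is the direct sum of these complexes. The $Y_S$ are the preimages of the orbits of the stabilizer of $W$ on $\mathcal F_\bi$, so they can be ordered in such a way that initial unions are closed. Let $Y'$ be the initial union ending with $Y_S$. It suffices to give a left inverse of $\rho_!\one_{Y_S}\to\rho_!\one_{Y'}$.

Let $\Gamma$ be the closure of the graph of $p_S$ in $Y'\times_{E_T\times E_W}X_S$. The projection $\Gamma\to Y'$ is proper and is an isomorphism over $Y_S$. Let $p:\Gamma\to X_S$ be the other projection. Since $X_S$ is smooth, the fundamental class of $\Gamma$ gives a map $p_!\one_\Gamma\to v^{-2c}\one_{X_S}$ extending the trace map of $p_S$. The composite
\[
\rho_!\one_{Y'}\to(\pi_{\bi'}\times\pi_{\bi''})_!\,p_!\one_\Gamma\to v^{-2c}\tL_{\bi'}\boxtimes\tL_{\bi''}
\]
is the required left inverse.

It remains to compute $d(\bi)-d(\bi')-d(\bi'')-\langle\tau,\omega\rangle-2c$. This is a sum over the pairs $k<l$ with exactly one member in $S$. If $l\in S$, the pair contributes $[i_k,i_l]-\langle i_k,i_l\rangle-2a_{i_ki_l}=0$. If $k\in S$, it contributes $[i_k,i_l]-\langle i_l,i_k\rangle-2\delta_{i_ki_l}=-i_k\cdot i_l$. The total is $-e(S)$.
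\end{proof}

Passing to direct summands, we see that the restriction of any object of $\mathfrak Q_V$ is a direct sum of objects $v^at^bP'\boxtimes P''$. Summing over $\tau$ and $\omega$ defines the coproduct $\mathfrak r:\fK\to\fK\otimes_\fA\fK$.

\section{The algebra $\ff$}

\subsection{The free algebra ${}'\ff$}

Let ${}'\ff$ be the free $R$-algebra on generators $\theta_i$ of degree $i\in I$. We write $|x|$ for the degree of a homogeneous element. Give ${}'\ff\otimes{}'\ff$ the product
\begin{equation}\label{twist}
(x_1\otimes x_2)(y_1\otimes y_2)=v^{-|x_2|\cdot|y_1|}\,t^{\langle|y_1|,|x_2|\rangle-\langle|x_2|,|y_1|\rangle}\,x_1y_1\otimes x_2y_2.
\end{equation}
Let $r:{}'\ff\to{}'\ff\otimes{}'\ff$ be the algebra homomorphism with $r(\theta_i)=\theta_i\otimes1+1\otimes\theta_i$. The bar involution of $R$ extends to the ring involution of ${}'\ff$ that fixes the $\theta_i$. Put
\[
x*y=t^{-[|x|,|y|]}xy,\qquad\theta_\bi=\theta_{i_1}*\dots*\theta_{i_n},\qquad\theta_i^{(n)}=\theta_{(i,\dots,i)}/[n]_v^!.
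\]
The product $*$ is associative and commutes with the bar involution. Since $\theta_{(i,\dots,i)}=t^{-n(n-1)/2}\theta_i^n$, these divided powers are those of \cite{FL}.

We need a symmetric bilinear form on ${}'\ff$, with distinct degrees orthogonal, such that $(1,1)=1$, $(\theta_i,\theta_i)=(1-v^2)^{-1}$ and
\begin{equation}\label{hopf}
(x,yz)=\sum t^{2[|x_1|,|x_2|]}(x_1,y)(x_2,z),\qquad\text{where }r(x)=\sum x_1\otimes x_2.
\end{equation}

\begin{lem}\label{alg}
There is a unique such form. For a word $\bi$ of length $n$,
\begin{align}
r(\theta_\bi)&=\sum_Sv^{-e(S)}\,t^{-[|\bi'|,|\bi''|]}\,\theta_{\bi'}\otimes\theta_{\bi''},\label{algr}\\
(\theta_\bi,\theta_\bj)&=(1-v^2)^{-n}\,\Psi(\bi,\bj).\label{algform}
\end{align}
\end{lem}

\begin{proof}
Expand $t^{-d(\bi)}\prod_k(\theta_{i_k}\otimes1+1\otimes\theta_{i_k})$, and let $S$ be the set of factors placed on the right. Consider a pair $k<l$. If both members lie on the same side, its factor $t^{-[i_k,i_l]}$ is absorbed in $\theta_{\bi'}$ or $\theta_{\bi''}$. If only $l$ lies in $S$, this factor remains. If only $k$ lies in $S$, it is multiplied by the scalar in \eqref{twist} and becomes $v^{-i_k\cdot i_l}t^{-[i_l,i_k]}$, because $[\,,]+\langle\,,\rangle$ is symmetric. This proves \eqref{algr}.

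By \eqref{algr}, condition \eqref{hopf} is equivalent to the recursion
\begin{equation}\label{rec}
(\theta_\bi,\theta_{\bj_1\bj_2})=\sum_Sv^{-e(S)}(\theta_{\bi'},\theta_{\bj_1})(\theta_{\bi''},\theta_{\bj_2}),
\end{equation}
which determines the form. The right side of \eqref{algform} satisfies it: sort the bijections $w$ by the set $S$ of positions sent into $\bj_2$. It is also symmetric, as one sees by replacing $w$ with $w^{-1}$.
\end{proof}

The radical $\mathfrak I$ of the form is a graded two-sided ideal by \eqref{hopf}. Put $\ff={}'\ff/\mathfrak I$, and let $\Af$ be the $\fA$-subalgebra generated by the $\theta_i^{(n)}$. The two products give the same subalgebra.

\subsection{Comparison}\label{comparison}

In \cite{FL} the form is normalized by $(\theta_i,\theta_i)=(1-v^{-2})^{-1}$, and canonical basis elements are required to have norm in $1+v^{-1}\mathbb Z[[v^{-1}]]$. Combined with the sign of the exponent of $v$ in \eqref{twist}, this gives $\theta_i^{(2)}$ the norm $v^{-2}(1-v^{-2})^{-1}(1-v^{-4})^{-1}$. It would exclude $\theta_i^{(2)}$ from the canonical basis, contrary to \cite[Example 3]{FL}. We therefore replace $v^{-1}$ by $v$ in these two places.

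This only rescales the form in each degree, so $\mathfrak I$, $\ff$, $\Af$ and $r$ are exactly those of \cite{FL}. By \eqref{algform}, the form $\overline{(\bar x,\bar y)}$ is Lusztig's form on $*$-monomials. Hence our norm condition on bar-invariant elements is Lusztig's condition, which is the one used in the proofs of \cite[Section 5.1]{FL}.

Note also that $t$ does not occur in \eqref{algform}. So $(\ff,*)$ is obtained from the one-parameter algebra by extension of scalars, which recovers the two-cocycle deformation of \cite[Section 4.1]{FL}. We shall not need this.

\subsection{The embedding}

\begin{prop}\label{embed}
The $R$-linear map $\theta_\bi\mapsto L_\bi$ induces an injection $\chi:\ff\to\fK_R$. It preserves products, coproducts, bar involutions and bilinear forms. Moreover $\chi(\theta_i^{(n)})=\mathfrak L_{ni}$ and $\chi(\Af)\subset\fK$.
\end{prop}

\begin{proof}
Consider the map $\chi$ on ${}'\ff$. It preserves products by Lemma \ref{ind}, coproducts by Lemma \ref{res} and \eqref{algr}, bar involutions by \eqref{bar}, and forms by \eqref{geoform} and \eqref{algform}. The last property shows that $\ker\chi\subset\mathfrak I$. Conversely, if $x\in\mathfrak I$ then $(\chi x,\chi x)=0$, so $\chi x=0$ by Lemma \ref{lead}(a). Thus $\ker\chi=\mathfrak I$. In particular $r$ and the bar involution descend to $\ff$. The final assertions follow from \eqref{div} and Lemma \ref{ind}.
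\end{proof}

From now on we regard $\ff$ as a subspace of $\fK_R$. By Lemma \ref{lead}(a), the form is nondegenerate on every subspace of $\ff_\nu$, so orthogonal projections exist in $\ff_\nu$.

\begin{lem}\label{rankone}
Let $u\in\ff$ be homogeneous and orthogonal to $\theta_i\ff$. Then $u_n=\theta_i^{(n)}*u$ is orthogonal to $\theta_i^{n+1}\ff$, and
\[
(u_n,u_n)=(u,u)\prod_{s=1}^n(1-v^{2s})^{-1}.
\]
\end{lem}

\begin{proof}
Define $\partial:\ff\to\ff$ by $(\partial x,y)=(1-v^2)(x,\theta_i*y)$. Then $\partial u=0$. By \eqref{rec} with $\bj_1=(i)$, the element $\partial\theta_\bi$ is the sum, over the positions $l$ with $i_l=i$, of the monomials obtained by omitting $i_l$, with coefficients $v^{-(i_1+\dots+i_{l-1})\cdot i}$. Hence
\[
\partial(\theta_i*x)=x+v^{-2}\,\theta_i*\partial x.
\]
Since $\theta_i*u_{n-1}=[n]_vu_n$, induction gives $\partial u_n=v^{1-n}u_{n-1}$. So $\partial^{n+1}u_n=0$, which is the first claim. The second follows from
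\[
(u_n,u_n)=\frac{(\partial u_n,u_{n-1})}{(1-v^2)[n]_v}=\frac{(u_{n-1},u_{n-1})}{1-v^{2n}}.\qedhere
\]
\end{proof}

\section{The canonical basis}

\subsection{Orthogonal projection}

Call an $\fA$-submodule of $\fK$ \emph{based} if it is spanned by a subset of $\tB$. A sum of based submodules is based, and its basis is the union of their bases. For $i\in I$ and $n\ge1$ put
\[
M^n_{i,\nu}=\sum_{n\le m\le\nu_i}\theta_i^{(m)}*\Af_{\nu-mi}\ \subset\ \Af_\nu.
\]
Its $R$-span is the degree $\nu$ part of $\theta_i^n\ff$. Since Gaussian binomial coefficients lie in $\fA$, we have
\begin{equation}\label{filt}
\theta_i^{(n)}*M^1_{i,\nu-ni}\subset M^{n+1}_{i,\nu}.
\end{equation}

\begin{prop}\label{key}
Let $\nu\in\mathbb N^I$, $i\in I$ and $n\geq1$.
\begin{itemize}
\item[(a)] $\Af_\nu=\fK_\nu$.
\item[(b)] $M^n_{i,\nu}$ is based.
\item[(c)] If $n\le\nu_i$, there is a bijection $P\mapsto P'$ from $\tB_{\nu-ni}\setminus M^1_{i,\nu-ni}$ to $(\tB_\nu\cap M^n_{i,\nu})\setminus M^{n+1}_{i,\nu}$ such that
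\[
\theta_i^{(n)}*P\in P'+M^{n+1}_{i,\nu}.
\]
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $\sum_j\nu_j$, the case $\nu=0$ being clear. Fix $\nu\ne0$ and $i$. We prove (b) and (c) by descending induction on $n$, starting from $M^n_{i,\nu}=0$ for $n>\nu_i$. Let $1\le n\le\nu_i$, and put
\[
\mu=\nu-ni,\qquad M=M^1_{i,\mu},\qquad N=M^{n+1}_{i,\nu}.
\]
By the induction hypotheses, $\Af_\mu=\fK_\mu$, and both $M$ and $N$ are based.

Let $P\in\tB_\mu\setminus M$. Let $u$ be the element of $P+RM\subset\ff_\mu$ that is orthogonal to $M$. Deleting from $u$ the terms in $M$ leaves $P$. So $\lt(u)=P$ by Lemma \ref{lead}(b), and $(u,u)=1+O(v)$. By Lemma \ref{rankone}, the element $u_n=\theta_i^{(n)}*u$ is orthogonal to $N$, and $(u_n,u_n)=1+O(v)$.

Let $y$ be obtained from $\theta_i^{(n)}*P$ by deleting the terms in $N$. Its coefficients lie in $\mathbb N[v^{\pm1}]$ by Lemma \ref{ind}. They are bar invariant, because $\theta_i^{(n)}$ and $P$ are bar-invariant elements of $\ff$. By \eqref{filt}, $u_n$ differs from $\theta_i^{(n)}*P$ by an element of $RN$, so $y$ is also obtained from $u_n$ by deleting the terms in $N$. Parts (b) and (c) of Lemma \ref{lead} now give
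\[
\lt(y)=\lt(u_n)=P'\qquad\text{for some }P'\in\tB_\nu\setminus N.
\]
Thus the coefficients of $y-P'$ are bar invariant and lie in $v\mathbb Z[v]$. They must vanish, so
\[
\theta_i^{(n)}*P\in P'+N.
\]

By \eqref{filt}, the module $M^n_{i,\nu}$ is spanned by $N$ and the elements $\theta_i^{(n)}*P$ with $P\in\tB_\mu\setminus M$. Hence it is spanned by $N$ and the $P'$. This proves (b) and the surjectivity in (c).

Suppose that $P$ and $Q$, with projections $u$ and $z$, have $P'=Q'$. Then $\theta_i^{(n)}*(u-z)$ lies in $RN$ and is orthogonal to $N$, so its norm is zero. Lemmas \ref{rankone} and \ref{lead}(a) give $u=z$. Taking leading terms gives $P=Q$, which completes (c).

Finally, $\Af_\nu=\sum_iM^1_{i,\nu}$ is based. It contains every $L_\bi$ of degree $\nu$, and each element of $\tB_\nu$ occurs in one of these. Hence it contains $\tB_\nu$, which proves (a).
\end{proof}

\begin{ex}
Take the quiver $i\to j$, with $n=1$ and $P=\theta_j*\theta_i$. Then $u=P-v\,\theta_i*\theta_j$, and
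\[
\theta_i*u=\theta_j*\theta_i^{(2)}-v^2\,\theta_i^{(2)}*\theta_j.
\]
The leading term is $P'=\theta_j*\theta_i^{(2)}$, and indeed $\theta_i*P=P'+\theta_i^{(2)}*\theta_j$.
\end{ex}

\subsection{The canonical basis of $\ff$}

We recall the definition from \cite[Section 5.1]{FL}, normalized as in Section \ref{comparison}. Let
\[
\mathcal B=\{x\in\Af\mid\bar x=x,\ (x,x)\in1+v\mathbb Z[[v]]\},
\]
and let $\mathcal B_{i,n}$ consist of the elements of $\mathcal B$ that lie in $\theta_i^n\ff$ but not in $\theta_i^{n+1}\ff$. For $b\in\mathcal B_{i,0}$, let $\pi_{i,n}(b)$ be the element of $\mathcal B_{i,n}$ congruent to $t^{-n[i,|b|]}\theta_i^{(n)}b$ modulo the $\fA$-span of $\mathcal B\cap\theta_i^{n+1}\ff$. Put $\mathfrak B_0=\{1\}$ and, for $\nu\ne0$,
\[
\mathfrak B_\nu=\bigcup_{i\in I,\ 1\le n\le\nu_i}\pi_{i,n}(\mathfrak B_{\nu-ni}\cap\mathcal B_{i,0}).
\]
The canonical basis is $\mathfrak B=\bigsqcup_\nu\mathfrak B_\nu$. We do not assume that the maps $\pi_{i,n}$ exist or that $\mathfrak B$ is a basis. Both facts come out of the proof below.

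\begin{thm}[Fan--Li]\label{main}
The assignment $\theta_i^{(n)}\mapsto\mathfrak L_{ni}$ defines an isomorphism of twisted $\fA$-bialgebras $\chi:\Af\to\fK$. The set $\mathfrak B$ is a well-defined $\fA$-basis of $\Af$, and $\chi$ carries it onto the set $\tB$ of simple perverse sheaves of weight $0$.
\end{thm}

\begin{proof}
By Propositions \ref{embed} and \ref{key}(a), $\chi$ is a bijection that preserves products and coproducts. In particular $\fK$ is associative, and $\mathfrak r$ is coassociative and multiplicative for the product \eqref{twist}, since this is so for $r$.

We have $\pm\tB\subset\mathcal B$ by \eqref{almost}. Conversely, let $x\in\mathcal B$. Then $\lt(x)=\pm P$ by Lemma \ref{lead}(c). The coefficients of $x\mp P$ are bar invariant and lie in $v\mathbb Z[v,t^{\pm1}]$, so they vanish. Thus $\mathcal B=\tB\cup(-\tB)$.

By Proposition \ref{key}(b), an element of $\tB_\nu$ lies in $\theta_i^n\ff$ if and only if it lies in $M^n_{i,\nu}$. Also $t^{-n[i,|b|]}\theta_i^{(n)}b=\theta_i^{(n)}*b$. So Proposition \ref{key}(c) shows that $\pi_{i,n}$ is well defined and is the bijection $\pm P\mapsto\pm P'$.

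We conclude by induction that $\mathfrak B_\nu=\tB_\nu$. This is clear for $\nu=0$. For $\nu\neq0$, the induction hypothesis and Proposition \ref{key}(c) show that $\mathfrak B_\nu$ is the union of the sets $\tB_\nu\cap M^1_{i,\nu}$. This union is $\tB_\nu$, because $\fK_\nu$ is the sum of the based submodules $M^1_{i,\nu}$.
\end{proof}

\subsection{Positivity}

The positivity properties of \cite[Section 5.3]{FL} follow at once.

\begin{cor}
For $b,b'\in\mathfrak B$ we have $(b,b')\in\delta_{bb'}+v\mathbb N[[v]]$ and
\begin{align*}
bb'&\in t^{[|b|,|b'|]}\sum_{b''\in\mathfrak B}\mathbb N[v^{\pm1}]\,b'',\\
r(b)&\in\sum_{b_1,b_2\in\mathfrak B}t^{-[|b_1|,|b_2|]}\,\mathbb N[v^{\pm1}]\,b_1\otimes b_2.
\end{align*}
\end{cor}

\begin{proof}
Combine Theorem \ref{main} with \eqref{almost}, Lemma \ref{ind}, and Lemma \ref{res} applied to direct summands.
\end{proof}

\begin{thebibliography}{BBD}

\bibitem[A1]{A1} J. Antor, \emph{Canonical bases via pairing monomials}, arXiv:2308.16254.

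\bibitem[A2]{A2} J. Antor, \emph{Formality in the Deligne--Langlands correspondence}, arXiv:2302.11010.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[D]{D} P. Deligne, \emph{D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, Proc. Sympos. Pure Math. \textbf{55}, Part 1 (1994), 115--128.

\bibitem[FL]{FL} Z. Fan and Y. Li, \emph{Two-parameter quantum algebras, canonical bases and categorifications}, arXiv:1303.2429. Numbering refers to the arXiv version.

\bibitem[GL]{GL} I. Grojnowski and G. Lusztig, \emph{A comparison of bases of quantized enveloping algebras}, Contemp. Math. \textbf{153} (1993), 11--19.

\bibitem[H]{H} S. Han, \emph{A new proof of the existence of crystal bases without the grand-loop argument}, arXiv:2612.25980.

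\bibitem[Kar]{Kar} N. Karpenko, \emph{Cohomology of relative cellular spaces and of isotropic flag varieties}, St. Petersburg Math. J. \textbf{12} (2001), 1--50.

\bibitem[K]{K} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[KL]{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009), 309--347.

\bibitem[LC]{LC} J. Le and X.-W. Chen, \emph{Karoubianness of a triangulated category}, J. Algebra \textbf{310} (2007), 452--457.

\bibitem[L91]{L91} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem[L93]{L93} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Re]{Re} M. Reineke, \emph{Monomials in canonical bases of quantum groups and quadratic forms}, J. Pure Appl. Algebra \textbf{157} (2001), 301--309.

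\bibitem[Ri]{Ri} L. Rider, \emph{Formality for the nilpotent cone and a derived Springer correspondence}, arXiv:1206.4343.

\bibitem[Ro]{Ro} R. Rouquier, \emph{Quiver Hecke algebras and 2-Lie algebras}, Algebra Colloq. \textbf{19} (2012), 359--410.

\bibitem[S]{S} O. Schiffmann, \emph{Lectures on canonical and crystal bases of Hall algebras}, arXiv:0910.4460.

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. \textbf{659} (2011), 67--100.

\end{thebibliography}

\end{document}
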